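\documentclass[11pt,reqno]{amsart}
\usepackage[vmargin=2cm,hmargin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\title{Periodic and oscillating inequalities for partitions into powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem*{Que}{Question}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\bb}{\mathbb}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}
\begin{abstract}
Sort the partitions of $n$ into $k$-th powers by their number of parts modulo $m$, and order the $m$ classes by size. Ciolan (2020) asked whether this order is eventually periodic in $n$, as it is for $m=2$. We prove that for squares this happens only if $m=2$, and that for fixed $m$ and large $k$ it happens exactly when $x\mapsto x^k$ permutes $\bb Z/m\bb Z$. Every exponent $k$ has only finitely many periodic moduli, and for odd $k$ the largest is $\exp(k^{1/2+o(1)})$.
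\end{abstract}
\maketitle

\section{Introduction}
A \textit{partition} of $n$ into $k$-th powers is a way of writing $n$ as an unordered sum of positive $k$-th powers, its \textit{parts}. For instance, $9$ has four partitions into squares, namely $9$, $4+4+1$, $4+1+1+1+1+1$ and $1+\cdots+1$. Let $p_k(a,m,n)$ count the partitions of $n$ into $k$-th powers whose number of parts is congruent to $a$ modulo $m$.

Glaisher \cite{Gl} found that $(-1)^n(p_1(0,2,n)-p_1(1,2,n))\ge0$. Bringmann and Mahlburg conjectured a similar alternation for squares. Ciolan proved, first for $k=2$ \cite{C1} and then for all $k\ge2$ \cite{C2}, that $p_k(0,2,n)\sim p_k(1,2,n)$ and that
\begin{equation}\label{BM}
(-1)^n\big(p_k(0,2,n)-p_k(1,2,n)\big)>0\quad\text{for large }n.
\end{equation}
Zhou \cite{Zh} established equidistribution for every modulus. This leaves the inequalities, which depend on exponentially smaller terms.

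Let $u_n$ list the residues $0\le a<m$ in non-increasing order of $p_k(a,m,n)$, the smaller residue coming first in a tie. We call $(u_n)$ the \textit{race} modulo $m$, and say that it is \textit{periodic} if it is so from some point on.

\begin{Que}[{Ciolan \cite[Section 8]{C2}}]
Is the race periodic for partitions into $k$-th powers or, more generally, into the values of a polynomial?
\end{Que}

We show that both answers occur, and that the answer depends on the arithmetic of $k$ and $m$.

\begin{Thm}\label{T1}
Let $k,m\ge2$.
\begin{enumerate}[{\rm (i)}]
\item For $k=2$, the race is periodic if and only if $m=2$.
\item For $k\ge k_0(m)$, the race is periodic if and only if $x\mapsto x^k$ permutes $\bb Z/m\bb Z$.
\item For every $k$, the race is periodic for only finitely many $m$. If $m^*(k)$ is the largest of them, then
\[\log m^*(k)\le k^{\frac12+o(1)}\quad\text{as }k\to\infty,\]
with equality for odd $k$.
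\end{enumerate}
\end{Thm}

The condition in (ii) means that $m$ is squarefree and $(k,p-1)=1$ for all primes $p\mid m$. It holds for every $k$ only when $m=2$, which accounts for the special position of \eqref{BM}. Among the moduli satisfying it, the passage from (ii) to (iii) has a sharp threshold.

\begin{Thm}\label{T2}
Let $0<\varepsilon<\frac12$ and $k\ge k_1(\varepsilon)$. Suppose that $x\mapsto x^k$ permutes $\bb Z/m\bb Z$, and let $P$ be the largest prime factor of $m$.
\begin{enumerate}[{\rm (i)}]
\item If $P\max\{\log m,k^\varepsilon\}\le(1-\varepsilon)k$, then, for large $n$, the $m$ numbers $p_k(a,m,n)$ are distinct and their order depends only on $n$ modulo $m$.
\item If $P\log m\ge(1+\varepsilon)k$ and $\log m\ge k^\varepsilon$, then the race is not periodic.
\end{enumerate}
\end{Thm}

Now let $f\in\bb Q[x]$ have degree $k\ge2$ and satisfy $f(\bb N)\subseteq\bb N$. Define $p_f(a,m,n)$ and the race as before, with parts $f(1),f(2),\dots$ (repeated values count as different parts).

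\begin{Thm}\label{T3}~
\begin{enumerate}[{\rm (i)}]
\item For every such $f$ and every $m\ge2$,
\[0<\limsup_{n\to\infty}n^{-\frac1{k+1}}\log\max_{a,a'}|p_f(a,m,n)-p_f(a',m,n)|<\infty.\]
\item If the numbers $f(h)-f(1)$ have greatest common divisor $1$ and $m\ge m_0(f)$, then the race is not periodic. Exactly $2m$ of the $m!$ orders occur with positive density, each with density $\frac1{2m}$.
\end{enumerate}
\end{Thm}

The closest earlier work is that of Bridges, Franke and Garnowski \cite{BFG} on $k=1$. They obtain periodic main terms for $m=2,3$ and oscillating differences for $m\ge4$. Bridges, Franke and Males \cite{BFM} treat plane partitions and ask about powers. The competition between roots of unity, decided by polylogarithms, appears earlier in Boyer--Goh \cite{BG} and Parry \cite{Pa}. Lemmas \ref{weyl}--\ref{circle} below adapt these ideas and those of Wright \cite{Wr} and Meinardus \cite{Me}. The main work lies elsewhere: we must decide the competition uniformly in $k$ and $m$, and show that the winning terms never cancel in any residue class.

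Section \ref{prelim} develops these tools. Section \ref{proofs} proves the theorems and ends with examples and the cases that remain open.

\section{Preliminaries}\label{prelim}
\subsection{Notation}
We write $e(x)=e^{2\pi ix}$, $\alpha=\frac1k$ and $N=n^{\frac1{k+1}}$, and $\|x\|$ is the distance from $x$ to $\bb Z$. Powers are principal, and $\bb E_h$ is the mean of a periodic function of $h$. The letter $p$ on its own denotes a prime. Put
\[L(x)=U(x)+iV(x)=\Li_{1+\alpha}(e(x))=\sum_{\ell\ge1}\frac{e(\ell x)}{\ell^{1+\alpha}}=\frac1{\Gamma(1+\alpha)}\int_0^\infty\frac{v^\alpha e(x)}{e^v-e(x)}\,dv.\]
The integral shows that, on $(0,\frac12)$, the even function $U$ is strictly decreasing and the odd function $V$ is positive. In particular, $L$ has no zeros. For $0<x<1$ we have the classical expansion
\begin{equation}\label{series}
L(x)=\zeta(1+\alpha)-k\Gamma(1-\alpha)e^{-\frac{\pi i\alpha}2}(2\pi x)^\alpha+\sum_{\nu\ge1}\zeta(1+\alpha-\nu)\frac{(2\pi ix)^\nu}{\nu!}.
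\end{equation}
Since $k<\zeta(1+\alpha)<k+1$, it gives, for $0<x\le\frac12$ and with absolute constants,
\begin{equation}\label{Lbounds}
L(x)=k\big(1-(2\pi x)^\alpha\big)+O(1),\qquad |L(x)|\le\log\tfrac1x+O(1),\qquad U'(x)\ll x^{\alpha-1}.
\end{equation}
It also gives $V(x)\gg x^\alpha$ for $x$ below an absolute constant.

\subsection{A key identity}
Let
\[H(z;q)=\prod_{h\ge1}\big(1-zq^{f(h)}\big)^{-1}=\sum_{n\ge0}c(z,n)q^n.\]
Throughout, $z=e(\varphi)$ and $\varphi,\theta\in\bb Q/\bb Z$. For $m\nmid t$ put $Z_t=\{z:z^m=1,\ z^t\ne1\}$. Orthogonality gives
\begin{equation}\label{key}
\Delta_t(a,n):=p_f(a,m,n)-p_f(a+t,m,n)=\frac1m\sum_{z\in Z_t}z^{-a}(1-z^{-t})c(z,n).
\end{equation}
Let $\kappa$ be the leading coefficient of $f$, let $S(\theta)=\bb E_h\,e(\theta f(h))$, and define
\[\lambda(z,\theta)=\bb E_h\,L(\varphi+\theta f(h))=\sum_{\ell\ge1}\frac{z^\ell S(\ell\theta)}{\ell^{1+\alpha}},\qquad
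\Lambda=\frac{\Gamma(1+\alpha)}{\kappa^{\alpha}}\lambda,\qquad \rho=(\alpha\Lambda)^{\frac k{k+1}}.\]
Until the end of Section \ref{reform}, the polynomial $f$ is fixed and constants may depend on it.

\subsection{Estimates of Meinardus type}
\begin{Lem}\label{weyl}
As the denominator of $\theta$ grows, $S(\theta)\to0$ and $\lambda(z,\theta)\to0$, uniformly in $z$. Moreover, for every $\eta>0$ there is a $T$ such that, for small $y>0$,
\[|\Log H(z;e(x)e^{-y})|\le\eta y^{-\alpha}\]
unless $\|x-\theta\|\le Ty$ for some $\theta$ of denominator at most $T$.
\end{Lem}
\begin{proof}
We use Weyl's inequality in the following form \cite[Lemma 4.4]{GT}. For every $\eta'>0$ there is a $Q$ such that $|\sum_{h\le X}e(xf(h))|\ge\eta'X$ implies $\|b\kappa x\|\le QX^{-k}$ for some $1\le b\le Q$. Letting $X\to\infty$ proves the claim on $S$, and that on $\lambda$ follows by dominated convergence. Next,
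\[\Log H(z;e(x)e^{-y})=\sum_{\ell\ge1}\frac{z^\ell}{\ell}\sum_{h\ge1}e^{-\ell yf(h)}e(\ell xf(h)),\]
and the inner sum is $O((\ell y)^{-\alpha})$. If the stated bound fails, the inner sum is therefore $\gg_\eta y^{-\alpha}$ for some $\ell\ll_\eta1$. By partial summation, $|\sum_{h\le X}e(\ell xf(h))|\gg_\eta X$ for some $X\asymp_\eta y^{-\alpha}$, and Weyl's inequality applies.
\end{proof}

Limits $\tau\to0$ are always taken in sectors $|\Arg\tau|\le\frac\pi2-c$ with $c>0$.

\begin{Lem}\label{local}
For each $(z,\theta)$ there are $C\ne0$ and $\sigma\in\bb R$ such that $H(z;e(\theta)e^{-\tau})\sim C\tau^\sigma\exp(\Lambda\tau^{-\alpha})$ as $\tau\to0$.
\end{Lem}
\begin{proof}
Let $M$ be a period of $w_h=ze(\theta f(h))$, and let $D_r(s)$ be the sum of $f(h)^{-s}$ over $h\ge1$ with $h\equiv r\pmod M$. Mellin inversion gives
\begin{equation}\label{mellin}
\Log H(z;e(\theta)e^{-\tau})=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\Gamma(s)\sum_{r=1}^M\Li_{1+s}(w_r)D_r(s)\,\tau^{-s}ds.
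\end{equation}
In vertical strips, $f(h)^{-s}=(\kappa h^k)^{-s}\big(1-\kappa's/h+O((1+|s|)^2h^{-2})\big)$ for some $\kappa'\in\bb Q$. Hence $D_r$ continues to $\re s>-\alpha$ with polynomial growth, and its only pole there is a simple one at $\alpha$, with residue $\alpha\kappa^{-\alpha}/M$. The function $\Li_{1+s}(w_r)$ is a combination of Hurwitz zeta functions and is entire unless $w_r=1$.

Move the contour to $\re s=-\alpha/2$, where the integral is $o(1)$. The pole at $\alpha$ contributes $\Lambda\tau^{-\alpha}$. The pole at $0$ contributes a constant plus $\sigma\Log\tau$, where $\sigma=-\sum_{w_r=1}D_r(0)$.
\end{proof}

\subsection{Circle method}
\begin{Lem}\label{circle}
Let $R>0$ satisfy $\re\rho(z,\theta)\le R$ for all $\theta$. Then, for some $c>0$,
\[c(z,n)=\sum_{\theta:\ \re\rho(z,\theta)=R}e(-n\theta)\,I_\rho\big[H(z;e(\theta)e^{-\tau})\big]+O\big(e^{((k+1)R-c)N}\big).\]
Here the sum is finite and $I_\rho[\Phi]=\frac1{2\pi i}\int\Phi(\tau)e^{n\tau}d\tau$, where $n\tau/N$ runs over a short arc through $\rho$ that depends only on $\rho$. If $\Phi(\tau)\sim C\tau^\sigma\exp(\Lambda\tau^{-\alpha})$, then
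\begin{equation}\label{saddle}
I_\rho[\Phi]\sim\frac{C\,(\rho N/n)^{\sigma+\frac12}}{\sqrt{2\pi(1+\alpha)n}}\,e^{(k+1)\rho N}.
\end{equation}
\end{Lem}
\begin{proof}
Put $\eta=R/2$ and apply Cauchy's formula on $|q|=e^{-\eta N/n}$. By Lemma \ref{weyl}, we have $|H(z;q)q^{-n}|\le e^{2\eta N}$ outside a fixed finite set of arcs
\[q=e(\theta)e^{-sN/n},\qquad s\in[\eta-iT,\eta+iT].\]
We take $T$ so large that $|\Lambda s^{-\alpha}|\le\eta$ at the endpoints, and that every $\theta$ with $\re\rho=R$ occurs and has $|\Arg\rho|<v_1:=\Arg(\eta+iT)$.

Let $\psi(s)=s+\Lambda s^{-\alpha}$. By Lemma \ref{local}, the integrand has size $n^{O(1)}e^{N\re\psi(s)}$ on compact subsets of $\re s>0$. With $\omega=\Arg\Lambda$ and $\cos_+=\max\{\cos,0\}$, we have
\begin{equation}\label{convex}
\re\psi(re^{iv})\le r\cos v+|\Lambda|r^{-\alpha}\cos_+(\omega-\alpha v).
\end{equation}
Replace the segment by the curve
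\[s=\max\{\eta,r(v)\}e^{iv},\qquad r(v)=\left(\frac{\alpha|\Lambda|\cos_+(\omega-\alpha v)}{\cos v}\right)^{\frac1{1+\alpha}},\qquad|v|\le v_1,\]
joined radially to $\eta\pm iT$. Where $r(v)\le\eta$, the right-hand side of \eqref{convex} is at most $(k+1)\eta$. Elsewhere $|\omega-\alpha v|<\frac\pi2$, and it equals
\[(k+1)|\rho|(\cos v)^{\frac\alpha{1+\alpha}}\cos(\omega-\alpha v)^{\frac1{1+\alpha}}\le(k+1)|\rho|\cos\frac\omega{1+\alpha}=(k+1)\re\rho\]
by the concavity of $\log\cos$. Equality requires $s=\rho$, and the maximum there is nondegenerate. On the radial pieces, the right-hand side of \eqref{convex} is convex in $r$, so it is bounded by its values at the ends.

Thus everything except short arcs through the points $\rho$ with $\re\rho=R$ goes into the error term. Since $\psi(\rho)=(k+1)\rho$, $\psi'(\rho)=0$ and $\psi''(\rho)=(1+\alpha)/\rho$, Laplace's method gives \eqref{saddle}.
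\end{proof}

The next lemma ensures that there is always a main term. It is here that we need $k\ge2$.

\begin{Lem}\label{positive}
For every $z$ there is a $\theta$ with $\re\rho(z,\theta)>0$.
\end{Lem}
\begin{proof}
Otherwise $\sin(\frac{\pi\alpha}2)|\lambda(z,\theta)|\le-\re\lambda(z,\theta)$ for all $\theta$. For a large prime $p$ and $y\in\bb F_p$, put
\[W(y)=\sum_{a\bmod p}\lambda\big(z,\tfrac ap\big)e\big(-\tfrac{ay}p\big)=\sum_{\ell\ge1}\frac{z^\ell}{\ell^{1+\alpha}}\,\#\{h\in\bb F_p:\ell f(h)=y\}.\]
The last expression shows that $W(0)=O(1)$, whence $\sum_a|\lambda(z,\frac ap)|=O(1)$. By Parseval's identity and Lemma \ref{weyl},
\begin{equation}\label{parseval}
\frac1p\sum_y|W(y)-L(\varphi)|^2=\sum_{a\ne0}\big|\lambda\big(z,\tfrac ap\big)\big|^2\to0\quad\text{as }p\to\infty.
\end{equation}

Choose $\ell_0$ with $k\sum_{\ell>\ell_0}\ell^{-1-\alpha}\le\frac12|L(\varphi)|$. The splitting field of $\prod_{\ell\le\ell_0}(\ell f(X)-Y)$ over $\overline{\bb Q}(Y)$ is the function field of an absolutely irreducible curve. The curve, the function $Y$ and all the roots are defined over some number field. If $p$ is large and splits completely in that field, the reduced curve has $p+O(\sqrt p)$ points over $\bb F_p$, by Weil's theorem.

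As $Y$ has bounded degree, there are $\gg p$ values $y\ne0$ for which every $\ell f(X)-y$ with $\ell\le\ell_0$ has $k$ distinct roots in $\bb F_p$. For these, $|W(y)-kL(\varphi)|\le\frac12|L(\varphi)|$, which contradicts \eqref{parseval}.
\end{proof}

\subsection{A reformulation of the problem}\label{reform}
Let $R_t$ be the maximum of $\re\rho(z,\theta)$ over $z\in Z_t$ and all $\theta$. By Lemmas \ref{weyl} and \ref{positive}, it is positive and attained at finitely many pairs, which we call \textit{$t$-dominant}. If a $t$-dominant pair has real $\lambda$, then $\lambda>0$ and
\begin{equation}\label{compare}
\lambda\ge\big(\re w^{\frac k{k+1}}\big)^{\frac{k+1}k}\ge\re w\qquad\text{whenever }w=\lambda(z',\theta'),\ z'\in Z_t,\ \re w>0.
\end{equation}
The second inequality is again the concavity of $\log\cos$.

\begin{Lem}\label{criterion}
We have $\limsup_n N^{-1}\log\max_a|\Delta_t(a,n)|=(k+1)R_t$. If, for some $t$, no $t$-dominant pair has real $\lambda$, then the race is not periodic.
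\end{Lem}
\begin{proof}
Insert Lemmas \ref{local} and \ref{circle} into \eqref{key}. Keep the $t$-dominant pairs with the least $\sigma$, and group them by $\gamma=(k+1)\im\rho$. For some real $\sigma'$ this gives
\[\Delta_t(a,n)=n^{\sigma'}e^{(k+1)R_tN}\Big(\sum_\gamma A_\gamma(a,n)e^{i\gamma N}+o(1)\Big).\]
Each $A_\gamma$ is a nontrivial combination of the distinct characters $z^{-a}e(-n\theta)$ of $\bb Z^2$. We can therefore fix $a$ and a residue class of $n$ on which the $A_\gamma$ are constant and not all zero.

Let $F(x)=\sum A_\gamma e^{i\gamma x}$, a nonzero almost periodic function. Along any arithmetic progression, the gaps between consecutive values of $N$ tend to $0$. This proves the first claim, and it shows that $F$ is real. If no $\gamma$ vanishes, then $F$ has mean zero, so both $F>c$ and $F<-c$ hold on arbitrarily remote intervals of a fixed length, for some $c>0$. Hence $\Delta_t(a,n)$ takes both signs infinitely often on every progression inside our class, which rules out periodicity.
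\end{proof}

\subsection{Gauss sums of large degree}
For the rest of this section $f(h)=h^k$, and constants do not depend on $k$. Define the multiplicative function
\[\delta(d)=\frac1d\,\#\{x\bmod d:x^k\equiv1\}.\]

\begin{Lem}\label{exact}
Let $\varphi$ and $\theta$ have denominators $d$ and $b$. The density of the $h$ with $\varphi+\theta h^k=0$ in $\bb Q/\bb Z$ is $0$ or $\delta(d)$ if $b=d$, and at most $\frac12\delta(d)$ otherwise.
\end{Lem}
\begin{proof}
By the Chinese Remainder Theorem we may take $d=p^j$ and $b=p^{l}$. If $j=0<l$, we need $p\mid h$. If $j\ge1$, we need $h=p^vh'$ with $kv=l-j$, and with $h'$ a unit whose $k$-th power modulo $p^j$ is prescribed. The density is then $0$ or $p^{-v}\delta(p^j)$.
\end{proof}

The usual bound $S(a/b)\ll b^{-1/k}$ says nothing until $b$ is exponential in $k$. The following substitute shows that a single value of $\theta h^k$ accounts for almost all of $\lambda$.

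\begin{Lem}\label{atom}
Let $0<\eta<1$, let $k$ be large in terms of $\eta$, and put $B=\exp(k^\eta)$. Among the fractions of denominator at most $B$, let $\xi\in\bb Q/\bb Z$ be one nearest to $-\varphi$. Let $\varpi$ be the density of the $h$ with $\theta h^k=\xi$. Then
\[\lambda(z,\theta)=\varpi L(\varphi+\xi)+O_\eta\big((1-\varpi)k^\eta\big).\]
\end{Lem}
\begin{proof}
Any other $\xi'$ of denominator at most $B$ has $\|\varphi+\xi'\|\ge\frac12B^{-2}$, so $L(\varphi+\xi')\ll k^\eta$ by \eqref{Lbounds}. The distribution of $\theta h^k$ is invariant under multiplication by $k$-th powers of units. Its remaining part is thus a mixture of uniform distributions on orbits
\[\mathcal O=\{au^k/b:u\in(\bb Z/b\bb Z)^\times\},\qquad(a,b)=1,\quad b>B.\]
It suffices to show that $|L(\varphi+x)|$ has mean $O(\log k)$ over each orbit. As $|L|\le k+1$, this follows from \eqref{Lbounds} if $\mathcal O$ has discrepancy $O(1/k)$. By the Erd\H os--Tur\'an inequality with frequencies up to $k$, it is enough to prove that
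\begin{equation}\label{units}
|G(a/b)|\le k^{-2}\qquad\text{for }(a,b)=1,\ b>B/k,
\end{equation}
where $G(a/b)$ is the mean of $e(au^k/b)$ over the units $u$.

The sum $G(a/b)$ factors into sums $G(a_p/p^j)$ with $p^j\parallel b$ and $p\nmid a_p$. Such a factor vanishes if $j\ge2$ and every residue $\equiv1\pmod{p^{j-1}}$ is a $k$-th power. This is so for $j\ge v_p(k)+3$, and for all $j\ge2$ if $p\nmid2k$. We may therefore assume that the part of $b$ made of primes dividing $2k$ is at most $4k^3$, and that the rest is squarefree.

The nonzero $k$-th powers modulo $p$ form a group of order $t_p=(p-1)/(k,p-1)$. By the theorem of Bourgain, Glibichuk and Konyagin \cite{BGK}, there are $c,p_0>0$, depending only on $\eta$, such that $|G(a_p/p)|\le p^{-c}$ whenever $p\ge p_0$ and $t_p\ge p^{\eta/4}$.

If $t_p<p^{\eta/4}$, then $p\le k^2$ and $t_p<k^{\eta/2}$. Now $p$ is determined by $t_p$ and the divisor $(k,p-1)$ of $k$, so there are at most $k^{\eta/2+o(1)}$ such primes, and their product is $B^{o(1)}$. Hence the primes dividing $b$ to which the theorem applies have product at least $B^{1/2}$. This gives $|G(a/b)|\le B^{-c/2}$ and proves \eqref{units}.
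\end{proof}

\subsection{Final lemmas}
We first treat large moduli.

\begin{Lem}\label{large}
Let $0<\varepsilon<\frac12$, let $k$ be large in terms of $\varepsilon$, and suppose that $y=\min\{\log m,k^{2/3}\}\ge k^\varepsilon$. If $k\delta(p^j)\le(1-\frac\varepsilon2)y$ for some prime power $p^j\parallel m$, then the race is not periodic.
\end{Lem}
\begin{proof}
Take $t=m/p$. Every $z\in Z_t$ has order $d$ divisible by $p^j$, so $\delta(d)\le\delta(p^j)$. Suppose that a $t$-dominant pair has real $\lambda$. Since $e(1/m)\in Z_t$, \eqref{compare} and \eqref{Lbounds} give
\[\lambda\ge Y:=U(1/m)\ge(1+o(1))y.\]
Apply Lemma \ref{atom} with $\eta=\varepsilon/3$, and put $x=\varphi+\xi$. If $x=0$, then $\lambda\le k\delta(p^j)+O(k^\eta)<Y$ by Lemma \ref{exact}, which is impossible. So $\|x\|\ge1/(mB)$.

Taking real parts in Lemma \ref{atom}, we find
\[\tfrac12(1-\varpi)Y\le\varpi\big(U(x)-Y\big).\]
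Hence $U(x)\ge Y$, that is, $\|x\|\le1/m$. By the bound on $U'$, we have $U(x)-Y\ll m^{-\alpha}\log B$, and so $1-\varpi\ll m^{-\alpha}k^{\eta-\varepsilon}$. Taking imaginary parts now gives
\[|V(x)|\ll m^{-\alpha}k^{2\eta-\varepsilon}=o(m^{-\alpha}).\]
But $|V(x)|\gg(mB)^{-\alpha}\gg m^{-\alpha}$. Thus no $t$-dominant pair has real $\lambda$, and Lemma \ref{criterion} applies.
\end{proof}

In the periodic range, $(p-1)^2$ pairs share the same $\Lambda$, and their leading terms might cancel for some $a$ and $n$. We use the divergence of their asymptotic series to show that they cannot cancel to all orders. Passing from a divergent series to the asymptotics of its coefficients is an idea of Bender \cite{Be}, developed further by Borinsky \cite{Bo}.

\begin{Lem}\label{indep}
Let $(k,p-1)=1$ and $\Lambda=\Gamma(1+\alpha)\zeta(1+\alpha)p^{-1-\alpha}$. Every nontrivial linear combination of the functions
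\[H\big(e(\tfrac jp);e(\tfrac up)e^{-\tau}\big),\qquad1\le j,u\le p-1,\]
is asymptotic to $C\tau^\sigma\exp(\Lambda\tau^{-\alpha})$ as $\tau\to0$, for some $C\ne0$ and $\sigma\in\bb R$.
\end{Lem}
\begin{proof}
Here $k$ and $p$ are fixed. The numbers $w_r=e((j+ur^k)/p)$, $1\le r\le p$, are the $p$-th roots of unity, so all the pairs have the stated $\Lambda$. For $p=2$ we are done by Lemma \ref{local}. Let $p$, and hence $k$, be odd.

Let $r_0\in[1,p-1]$ be the index with $w_{r_0}=1$, and label the functions by $(j,r_0)$. In \eqref{mellin} we have $D_r(s)=p^{-ks}\zeta(ks,\frac rp)$. Moving the contour arbitrarily far to the left gives the full asymptotic expansion
\[C_{j,r_0}\,\tau^{\frac{r_0}p-\frac12}e^{\Lambda\tau^{-\alpha}}E_j(\tau),\qquad E_j(\tau)=\exp\sum_{\nu\ge1}\beta_\nu(j)\tau^\nu=\sum_{\nu\ge0}e_\nu(j)\tau^\nu,\]
where $C_{j,r_0}\ne0$ and
\[\beta_\nu(j)=\frac{(-1)^\nu p^{k\nu}}{\nu!}\sum_{r=1}^p\Li_{1-\nu}(w_r)\,\zeta\big(-k\nu,\tfrac rp\big).\]
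Different $r_0$ give exponents of $\tau$ that differ modulo $1$. It therefore suffices to fix $r_0$ and prove that the formal series $E_1,\dots,E_{p-1}$ are linearly independent.

For $\nu\ge2$, the formulas of Lipschitz and Hurwitz give
\[\Li_{1-\nu}(e(x))=\sum_{l\in\bb Z,\ l\ne x}\frac{(\nu-1)!}{(2\pi i(l-x))^\nu},\qquad
\zeta(-k\nu,x)=\frac{2\,(k\nu)!}{(2\pi)^{k\nu+1}}\Big(\sin\big(2\pi x-\tfrac{\pi k\nu}2\big)+O(2^{-\nu})\Big).\]
The largest terms of $\beta_\nu(j)$ thus come from the indices $r_\pm$ with $w_{r_\pm}=e(\pm\frac1p)$, that is, $r_\pm^k=r_0^k(1\mp j^{-1})$ in $\bb F_p$. As $k$ is odd, we obtain
\begin{equation}\label{beta}
\beta_\nu(j)=g_\nu\big(s_{\nu\bmod2}(j)+O(2^{-\nu})\big),\qquad|g_\nu|=\frac{(k\nu)!}{\pi\nu}\Big(\frac p{2\pi}\Big)^{(k+1)\nu},
\end{equation}
where $g_\nu$ does not depend on $j$ and
\[s_0(j)=\sin\frac{2\pi r_+}p+\sin\frac{2\pi r_-}p,\qquad s_1(j)=\cos\frac{2\pi r_+}p-\cos\frac{2\pi r_-}p.\]
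We have $s_1+is_0=e(\frac{r_+}p)-e(-\frac{r_-}p)$, which is nonzero because $r_+^k+r_-^k=2r_0^k\ne0$. For odd $p$, a sum of two $p$-th roots of unity determines its summands, so a nonzero difference determines its two terms. Hence $(s_0(j),s_1(j))$ determines $r_+$, and therefore $j$.

Bender's theorem \cite{Be} has the following special case. If $a_\nu>0$, $a_{\nu-1}=o(a_\nu)$ and $\sum_{\mu=J}^{\nu-J}a_\mu a_{\nu-\mu}\ll a_{\nu-J}$, then the coefficients of $\exp\sum_{\nu\ge1}a_\nu\tau^\nu=\sum b_\nu\tau^\nu$ satisfy $b_\nu=\sum_{\mu<J}b_\mu a_{\nu-\mu}+O(a_{\nu-J})$. For $\nu\ge2J$ the remainder is a polynomial in the $a_\mu$ with nonnegative coefficients, so the same error bound holds for any series majorized by $\sum a_\nu\tau^\nu$. The hypotheses hold for every $J$ when $a_\nu$ is a constant multiple of $|g_\nu|$, since this sequence is log-convex and $g_{\nu-1}/g_\nu\ll\nu^{-k}$. By \eqref{beta},
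\begin{equation}\label{bender}
e_\nu(j)=\sum_{0\le\mu<J}g_{\nu-\mu}\,s_{(\nu-\mu)\bmod2}(j)\,e_\mu(j)+O_J(|g_{\nu-J}|).
\end{equation}

Suppose that $\sum_jA_jE_j=0$ is a nontrivial relation with the fewest terms. Multiply \eqref{bender} by $A_j$, sum over $j$, divide by $g_{\nu-J+1}$, and let $\nu\to\infty$ through each parity. By induction on $J$, we get $\sum_jA_js_0(j)e_\mu(j)=\sum_jA_js_1(j)e_\mu(j)=0$ for all $\mu$. So $(A_js_0(j))$ and $(A_js_1(j))$ are also relations. By minimality, $s_0$ and $s_1$ are constant on the support of $(A_j)$. The support is then a single $j$, which is absurd.
\end{proof}

\section{Proof of the Main Theorems}\label{proofs}
We take the theorems in reverse order.

\begin{proof}[Proof of Theorem \ref{T3}]
Part (i) is Lemma \ref{criterion} with $t=1$.

In part (ii), the hypothesis gives $|S(\theta)|<1$ for $\theta\ne0$. By Lemma \ref{weyl}, there is then a $c>0$ with $|\lambda(z,\theta)|\le\zeta(1+\alpha)-c$ for all $z$ and all $\theta\ne0$. On the other hand, $\lambda(z,0)=L(\varphi)$, and $|L|$ attains its maximum $\zeta(1+\alpha)$ only at $0$. By \eqref{series}, $\re L(x)^{k/(k+1)}$ is strictly decreasing for small $x>0$. For large $m$, the $1$-dominant pairs are therefore $(e(\pm\frac1m),0)$. Since $V(\frac1m)>0$, the race is not periodic.

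Moreover, Lemma \ref{circle} gives
\[p_f(a,m,n)-\frac{c(1,n)}m=Cn^{\sigma'}e^{(k+1)R_1N}\Big(\cos\Big(\gamma N+\gamma_0-\frac{2\pi a}m\Big)+o(1)\Big)\]
with $C,\gamma>0$. The numbers $\cos(x-\frac{2\pi a}m)$ are distinct unless $x\in\frac\pi m\bb Z$, and the $2m$ remaining intervals modulo $2\pi$ give different orders. The sequence $\gamma n^{1/(k+1)}$ is equidistributed modulo $2\pi$, so each of these orders has density $\frac1{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Here $m$ is squarefree and $\delta(d)=1/d$ for $d\mid m$.

For (i), fix $a$ and $t$ with $m\nmid t$, and let $p$ be the least prime dividing $m$ but not $t$. Every $z\in Z_t$ has order $d\ge p$, and all $z$ of order $p$ lie in $Z_t$. Let $b$ be the denominator of $\theta$. If $b=d$, then $\varphi+\theta h^k$ runs evenly through the multiples of $1/d$, so $\lambda=\zeta(1+\alpha)d^{-1-\alpha}$. For $d=p$ this is $(1+o(1))k/p$, since $p\le k$.

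If $b\ne d$, apply Lemma \ref{atom} with $\eta=\varepsilon/2$. Either $\varphi+\xi=0$ and $\varpi\le\frac1{2p}$ by Lemma \ref{exact}, or $\|\varphi+\xi\|\ge1/(mB)$. In both cases
\[|\lambda|\le\max\Big\{\frac k{2p},\log m\Big\}+O(k^{\varepsilon/2})\le(1-\varepsilon+o(1))\frac kp.\]
The $t$-dominant pairs are thus exactly those with $b=d=p$, and they share one value $\rho>0$.

Fix $n$ modulo $p$. By \eqref{key} and Lemma \ref{circle}, $\Delta_t(a,n)$ equals $I_\rho[\Phi]$ up to an exponentially smaller error, where $\Phi$ is a fixed nontrivial combination as in Lemma \ref{indep}. By that lemma and \eqref{saddle}, $\Delta_t(a,n)\sim Cn^{\sigma'}e^{(k+1)\rho N}$ with $C\ne0$ and $\sigma'$ real. So $\Delta_t(a,n)$ is eventually nonzero and of constant sign in each class modulo $p$, which proves (i).

For (ii), Chebyshev's bound gives $\log m\le2P$, whence $P\ge\sqrt{k/2}$. Thus $k\delta(P)=k/P$ is at most $\sqrt{2k}$ and at most $(1-\frac\varepsilon2)\log m$, and Lemma \ref{large} applies.
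\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We start with (ii). If $x\mapsto x^k$ permutes $\bb Z/m\bb Z$, we use Theorem \ref{T2}\,(i). Otherwise it fails to permute $\bb Z/p^j\bb Z$ for some $p^j\parallel m$, and we take $t=m/p$.

For $z\in Z_t$ and large $k$, Lemma \ref{atom} with $\eta=\frac12$ has $\xi=-\varphi$ and gives $\lambda=k\varpi+O(\sqrt k)$. The choice $\varphi=-\theta=p^{-j}$ has $\varpi=\delta(p^j)\ge\frac1m$. Since $\delta(d)\le1-\frac1m$ for $1<d\le m$, Lemma \ref{exact} shows that $\varpi\le(1-\frac1m)\delta(p^j)$ unless $\varphi$ and $\theta$ both have denominator $p^j$. For large $k$, every $t$-dominant pair therefore has these denominators and $\theta h_0^k=-\varphi$ for some unit $h_0$. Replacing $h$ by $h_0h$, we obtain
\[\im\lambda=\sum_{\ell\ge1}\frac{\chi(\ell)}{\ell^{1+1/k}},\qquad\chi(\ell)=\bb E_h\sin\big(2\pi\ell\varphi(1-h^k)\big).\]

We claim that $\chi\not\equiv0$. Otherwise the distribution of $h^k$ modulo $p^j$ is invariant under $y\mapsto2-y$. If $p=2$, then $j\ge2$, and this is false because $0$ is a $k$-th power modulo $4$ while $2$ is not. If $p$ is odd, then $2$, like $0$, has exactly one $k$-th root modulo $p$, so $k$ is odd. The distribution is then also invariant under $y\mapsto-y$, hence under $y\mapsto y+2$. It is therefore uniform, contrary to the choice of $p^j$.

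The function $\chi$ is odd and periodic, so its Dirichlet series is entire. This series is not identically zero, and so has finitely many zeros in $[1,2]$. For fixed $m$, only finitely many functions $\chi$ arise as $k$ varies. Hence $\im\lambda\ne0$ for large $k$, and Lemma \ref{criterion} proves (ii).

\medskip
We turn to (iii). No prime divides all the numbers $h^k-1$, so finiteness follows from Theorem \ref{T3}\,(ii). Next, $\delta(p^j)\le\min\{2k/p^j,\,(k,p-1)/p\}$. If $\delta(p^j)>k^{-1/2}$, then $p^j\le2k^{3/2}$ and $p-1=t_p\,(k,p-1)$ with $t_p\le\sqrt k$. There are at most $k^{1/2+o(1)}$ such primes. Hence, if $\log m\ge k^{1/2+\varepsilon}$ and $k$ is large, some $p^j\parallel m$ has $k\delta(p^j)\le\sqrt k$, and Lemma \ref{large} gives the upper bound.

For odd $k$, let $m$ be the product of the primes $p\le x=\frac12\sqrt k$ with $(k,p-1)=1$. Then $P\log m\le k/2$, and the race is periodic by Theorem \ref{T2}\,(i) with $\varepsilon=\frac14$. The number of these primes is
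\[\sum_{d\mid k}\mu(d)\pi(x;d,1)=\operatorname{li}(x)\prod_{p\mid k}\frac{p-2}{p-1}+O\Big(\frac x{\log^3x}\Big)\gg\frac x{\log x\log\log k}.\]
Here we used the Bombieri--Vinogradov theorem for $d\le x^{1/3}$, and the trivial bound for the $k^{o(1)}$ other divisors. Thus $\log m\ge k^{1/2-o(1)}$.

\medskip
It remains to prove (i). The case $m=2$ is \eqref{BM}, so let $k=2$ and $m\ge3$. All numerical values below come from \eqref{series}, which reads
\begin{align*}
U(x)&=2.61238-2\pi\sqrt x+4.1035x^2+0.5531x^4+0.264x^6+\cdots,\\
V(x)&=2\pi\sqrt x-9.1757x+1.0536x^3+0.362x^5+\cdots.
\end{align*}
The omitted coefficients are positive. So $U$ is convex on $[0,1]$, and $V$ is concave on $[0,\frac12]$, because $V''$ increases and vanishes at $\frac12$. The maximum of $V$ is less than $1.08$ and is attained in $(0.11,0.12)$.

Suppose that a $2$-dominant pair $(z,\theta)$ has real $\lambda$, and let $b$ be the denominator of $\theta$. By Lemma \ref{criterion}, it suffices to reach a contradiction. Since $z\ne\pm1$, we have $b\ne1$. Inequality \eqref{compare} gives $\lambda\ge U(\frac1m)$ and the following bounds:
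\[\begin{array}{c|cccccc}
&3\mid m&4\mid m&5\mid m&m=7&m=11&m\ge13\\\hline
(\varphi',\theta')&(\frac13,-\frac13)&(\frac14,-\frac14)&(\frac25,-\frac25)&(\frac17,-\frac18)&(\frac1{11},0)&(\frac1m,0)\\
\lambda>&1.55&1.17&0.89&0.857&0.93&0.89
\end{array}\]
For $m=7$ and $m=11$ we used its first inequality, with $w\approx0.8150+0.4726i$ and $w\approx0.7519+1.0611i$. In all cases $\lambda>0.855$.

By Gauss's evaluation, $|S(\theta)|=s(b)$, where $s(b)$ is $b^{-1/2}$, $0$ or $(2/b)^{1/2}$ according as $2\nmid b$, $2\parallel b$ or $4\mid b$. Hence
\[|\lambda|\le\sum_{\ell\ge1}\ell^{-\frac32}|S(\ell\theta)|=\zeta(\tfrac32)g(b),\]
where $g$ is multiplicative and $g(p^j)=(1-p^{-3/2})s(p^j)+p^{-3/2}g(p^{j-1})$. Rounded up, its values are
\[\begin{array}{c|cccccccc}
b&2&3&4&5&7&8&9&16\\\hline
g(b)&0.3536&0.6587&0.5822&0.4967&0.4116&0.5291&0.3960&0.4156
\end{array}\]
and $g<0.321$ at all other prime powers. It follows that $b\in\{2,3,4,5,7,8,9,12,16,24\}$. Also $\lambda<1.721<U(\frac1{50})$, so $m\le49$.

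As a function of real $\varphi$, $\re\lambda$ is convex between consecutive points $-\theta h^2$, which we call \textit{nodes}. Its maximum is thus attained at a node. For $b=7,9,12,16,24$, the values at the nodes are at most $0.68$, $0.81$, $0.83$, $0.74$, $0.80$, respectively, which excludes these $b$.

Five cases remain. In each of them $\varphi$ is a node or lies at distance at least $\frac1{mb}$ from all nodes. We put $x=\varphi+\theta$, and we may replace $(\varphi,\theta)$ by $(-\varphi,-\theta)$, which conjugates $\lambda$.

\smallskip
\noindent{\sc Case 1:} $b=2$. Here $\lambda=2^{-3/2}L(2\varphi)$. This is real only for $z=\pm i$, and it is then negative.

\smallskip
\noindent{\sc Case 2:} $b=3$. We may assume that $3\lambda=2L(x)+L(x+\frac13)$. We have $\re\lambda<0.77$ at $x=-\frac13$ and $x=\pm0.04$, so $|x|<0.04$ by convexity. If $x\ge0$, then $\im\lambda>0$. If $x<0$, then $2|V(x)|\ge2V(\frac1{147})>0.9$, while $V(x+\frac13)<0.75$. So $\im\lambda\ne0$.

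\smallskip
\noindent{\sc Case 3:} $b=4$. We may assume that $2\lambda=L(x)+L(x+\frac14)$, which is conjugated by $x\mapsto-\frac14-x$. Since $\re\lambda<0.78$ at $x=\pm0.02$, we may take $|x|<0.02$. Then $|V(x)|<0.71$ and $V(x+\frac14)>0.8$, so $\im\lambda\ne0$.

\smallskip
\noindent{\sc Case 4:} $b=5$. Here $5\lambda=L(\varphi)+2L(\varphi+\theta)+2L(\varphi-\theta)$. We have $\re\lambda<0.77$ at distance $\frac1{245}$ from each node, and at each node other than $\pm\frac25$. So we may take $\varphi=\pm\theta=\frac25$, and then $5\im\lambda=V(\frac25)-2V(\frac15)<0$.

\smallskip
\noindent{\sc Case 5:} $b=8$. We may assume that $\lambda=\frac12L(x)+2^{-5/2}L(2x+\frac14)$. We have $\re\lambda<0.71$ at $x=-\frac18,\frac38,\pm0.04$, so $|x|<0.04$. The value at $x=0$ gives $\lambda<1.26<U(\frac1{22})$, so $m\le21$. If $x=0$, then $\im\lambda>0$. Otherwise $\frac12|V(x)|\ge\frac12V(\frac1{168})>0.21>2^{-5/2}\cdot1.08$, and again $\im\lambda\ne0$.

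\smallskip
Every case is contradictory, and the theorem follows.
\end{proof}

\begin{Rem}
For squares and $m=3$, the bounds above leave only the dominant pairs $(e(\pm\frac13),\mp\frac13)$, which have $\sigma=0$. Hence there are $C>0$ and $\gamma_0\in\bb R$ such that
\[p_2(a,3,n)-\frac{c(1,n)}3=Cn^{-\frac56}e^{\gamma_1n^{1/3}}\Big(\cos\Big(\gamma_2n^{\frac13}+\frac{2\pi(n-a)}3+\gamma_0\Big)+o(1)\Big),\]
where $\gamma_1+i\gamma_2=3\big(\frac{\sqrt\pi}{12}(2\zeta(\frac32)+L(\frac13))\big)^{2/3}\approx2.35+0.20i$. As $\gamma_2$ is small, the race appears to have period $3$ over long ranges of $n$.
\end{Rem}

\begin{Rem}
For polynomials, periodicity can fail even when $m=2$. Take $f(h)=h^2+1$. Then $2\lambda(-1,\pm\frac14)=L(0)+L(\mp\frac14)$ is not real. A real dominant $\lambda$ would exceed $1.17$, so the bound $|\lambda|\le\zeta(\frac32)g(b)$ would force $b\in\{1,3,5,8\}$. For these $b$ we always have $\|\frac12+\theta f(h)\|\ge\frac1{10}$, whence $\re\lambda\le U(\frac1{10})<0.67$. By Lemma \ref{criterion}, the race is not periodic.
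\end{Rem}

\begin{Rem}
Theorem \ref{T1} leaves finitely many $k$ undecided for each $m\ge3$, and finitely many $m$ for each $k\ge3$. For a given pair, a finite computation showing that the $t$-dominant $\lambda$ are not real proves that the race is not periodic. What we cannot exclude in general is that such a combination of polylogarithms is real by accident. In particular, we expect that $m^*(k)=2$ for every even $k$, but we have proved this only for $k=2$.
\end{Rem}

\end{document}
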